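\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\lp}{\mathcal{U}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp WP for KdV-type equations]{Sharp well-posedness for quadratic KdV-type equations under a one-sided Mizohata condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
\dt u+\tfrac13\dx^3u=c_1u\dx^2u+c_2(\dx u)^2,\qquad c_1\neq0,
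\]
on the line. Hirayama, Kinoshita, and Okamoto (2020) proved its local well-posedness for $H^1$ data with bounded primitives. We assume only a one-sided Mizohata condition and show that the optimal regularity depends on $c_2/c_1$. If $c_2/c_1>1$, the problem is locally well-posed in $H^s$ for all $s\ge0$, with a Lipschitz flow in $L^2$, and it is globally well-posed when $c_2=2c_1$. If $c_2/c_1\le1$, it is locally well-posed for $s\ge1$. Both ranges are sharp when $c_1\ne c_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions on the line of the Cauchy problem
\begin{equation}\label{KdV}
\dt u+\tfrac13\dx^3u=c_1u\dx^2u+c_2(\dx u)^2,\qquad u(0)=u_0,
\end{equation}
where $c_1,c_2\in\R$ and $c_1\neq0$. (The case $c_1=0$ reduces to the KdV equation.)

The term $u\dx^2u$ is a diffusion of indefinite sign. For the linear operator $\dt+\dx^3+a(x)\dx^2$, Tarama \cite{Tar} characterized forward well-posedness in $L^2$ by the Mizohata-type condition $\sup_{y\le x}\int_y^xa<\infty$; see also \cite{Akh,MTZ}. No Sobolev norm controls this quantity, and Pilod \cite{Pil} showed that the flow of \eqref{KdV} is not $C^2$ in any $H^s$. Positive results therefore assume more: spatial weights in \cite{KPV94}, and data in $l^1H^s$ with $s>\frac52$ in \cite{HG}. The best result known to us uses the space $\Xc^s$ of Ozawa \cite{Oza}, with norm
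\[
\|f\|_{\Xc^s}=\|f\|_{H^s}+\sup_x\Big|\int_{-\infty}^xf\Big|.
\]

\begin{thmA}[{Hirayama, Kinoshita, and Okamoto \cite[Theorem 1.1]{HKO}}]
For $s\ge1$, \eqref{KdV} is locally well-posed in $\Xc^s$, with a locally Lipschitz flow and a lifespan bounded below in terms of $\|u_0\|_{\Xc^1}$.
\end{thmA}

Related recent work treats quadratic derivative Schr\"odinger equations with bounded primitives \cite{Aka}, a nonlinear Mizohata criterion for Schr\"odinger equations \cite{KO}, and KdV-type equations with cubic second-order nonlinearities \cite{CCW}.

We keep only the half of the primitive bound that appears in Tarama's condition. Set
\[
\mf(f):=\sup_{y\le x}\Big(-c_1\int_y^xf\Big),\qquad
s_*:=\begin{cases}0&\text{if }c_2/c_1>1,\\ 1&\text{if }c_2/c_1\le1,\end{cases}
\]
and
\[
B(R,M):=\{f\in H^{s_*}(\R):\|f\|_{H^{s_*}}\le R,\ \mf(f)\le M\}.
\]
Solutions given by Theorem A with data in $\Xc^\infty:=\bigcap_s\Xc^s$ are called \emph{smooth}. Our main theorem reads as follows.

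\begin{thm}\label{WP}
For all $R,M>0$ there are $T,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] Smooth solutions with data in $B(R,M)$ exist on $[0,T]$. Their flow map has a unique continuous extension $\Phi\colon B(R,M)\to C([0,T];L^2)$. For $u=\Phi(u_0)$ and $\tilde u=\Phi(\tilde u_0)$,
\begin{equation}\label{Lip}
\|u-\tilde u\|_{L_T^\infty L^2}+\sup_x\|u-\tilde u\|_{L^2_TH^1(x,x+1)}\le C\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
Moreover, $u$ solves \eqref{KdV} in distributions and $\mf(u(t))\le C$.
\item[(ii)] For every $s\ge s_*$, $\Phi$ is continuous from $B(R,M)\cap H^s$, with the $H^s$ topology, to $C([0,T];H^s)$.
\item[(iii)] If $c_2/c_1>1$, then $\sup_x\int_x^{x+1}|\dx u(t)|^2\le C/t$ for $0<t\le T$.
\end{enumerate}
If $c_2=2c_1$, then $T$ can be taken arbitrarily large, with $C$ depending on $T$.
\end{thm}

\begin{rmk}
We have $\mf(f)<\infty$ if $f\in\Xc^0$, and also if $f\in L^2$ and $c_1f\ge0$. Thus Theorem \ref{WP} enlarges the class of data in Theorem A for all $c_1\ne0$ and $c_2$, and it gains a full derivative when $c_2/c_1>1$. For data with bounded primitives, the symmetry $u\mapsto-u(-t,-x)$ gives negative times as well. Uniqueness is meant among limits of smooth solutions; we do not prove it among all distributional solutions.
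\end{rmk}

The following picture motivates the proof. High-frequency waves travel to the left and, through $(\dx u)^2$, leave behind a slowly varying wake. The wake acts on later waves through $u\dx^2u$, and it damps them when $c_2/c_1>1$. Its integral is large for rough data, so we do not remove it by a gauge transformation as in \cite{Oza,HKO}. Instead we keep it as a dissipation, which is also responsible for (iii). Our main estimate is an $L^2$ bound for the linearized equation, obtained from an energy that weights low and high frequencies differently.

Several tools are borrowed. Our exponential weights combine the gauge of \cite{Oza,HKO} with Kato's smoothing weights \cite{Kato}. Corrected energies and the emphasis on the linearized flow follow \cite{Kwon,IT}. Strichartz estimates on short time intervals come from \cite{KT}, and the continuity argument from \cite{BS,Tao}.

The exponent $s_*$ cannot be lowered if $c_1\ne c_2$.

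\begin{prop}\label{ill}
Let $c_1\neq c_2$.
\begin{enumerate}
\item[(i)] There are smooth solutions $u_n$, with lifespans $T_n$, such that $u_n(0)\to0$ in $\Xc^s$ for all $s<1$, while for every $T>0$
\[
\sup_{0\le t<\min(T,T_n)}\|u_n(t)\|_{\Xc^0}\to\infty .
\]
If $c_2/c_1<1$, the same holds with $\|u_n(t)\|_{L^2}+\mf(u_n(t))$ in place of $\|u_n(t)\|_{\Xc^0}$.
\item[(ii)] Let $c_2/c_1>1$ and $s<0$. There are smooth solutions $u_n$ whose data are bounded in $\Xc^0$ and tend to $0$ in $\Xc^s$, such that $u_n\not\to0$ in $C([0,T];H^s)$ for every small $T>0$.
\end{enumerate}
\end{prop}

Part (i) upgrades the failure of $C^2$ regularity below $\Xc^1$, computed in \cite{HKO} for $c_2=0$, to norm inflation. It also shows that one has to leave the spaces $\Xc^s$ to go below $H^1$.

We do not determine the threshold when $c_1=c_2$. In that case, however, Theorem A is not sharp.

\begin{prop}\label{equal}
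If $c_1=c_2$, then \eqref{KdV} is locally well-posed in $\Xc^{1/4}$, with a locally Lipschitz flow.
\end{prop}

\subsection{Notation}
Replacing $u$ by $c_1u$, we assume $c_1=1$. We put
\[
\kappa:=c_2/c_1-1,\qquad \beta:=2\kappa-2,\qquad \Lc:=\dt+\tfrac13\dx^3,\qquad \lp(t):=e^{-\frac t3\dx^3}.
\]
The equation and its linearization are
\begin{align}
\Lc u&=(uu_x)_x+\kappa u_x^2,\label{eq}\\
\Lc w&=(uw)_{xx}+2\kappa j,\qquad j:=u_xw_x.\label{lin}
\end{align}
Note that $w=u_x$ solves \eqref{lin}. The scaling $u\mapsto\lambda u(\lambda^3t,\lambda x)$ preserves \eqref{eq} and $\mf$, and it makes the $H^{s_*}$ norm small as $\lambda\to0$. We often use the product rule
\begin{equation}\label{prod}
\Lc(f_1f_2)=f_1\Lc f_2+f_2\Lc f_1+\dx(\dx f_1\dx f_2).
\end{equation}
For a weight $\Gamma(t,x)$ and a solution of \eqref{lin}, it gives
\begin{equation}\label{basic}
\frac d{dt}\int\Gamma w^2=\int\Big[(\Lc\Gamma)w^2-(\Gamma_x+2u\Gamma)w_x^2+2(2\kappa-1)\Gamma wj-2\Gamma_xw(uw)_x\Big].
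\end{equation}
We write $\Delta_N$, $N=1,2,4,\dots$, for the inhomogeneous Littlewood--Paley projections.

\section{Lemmas}

Fix $\delta\in(0,\frac12)$, with $(1-\frac1{2\kappa})e^{3\delta}<1$ if $\kappa>0$. Let $Q$ be convolution with a smooth even probability density supported in $[-\delta,\delta]$. Set $P:=Q^2$ and $P_+f:=Pf(\cdot-1)$. Define convolution operators $K,K_+,K_2$, with kernels supported in $[-2,2]$, by
\[
\dx K=1-P,\qquad \dx K_+=1-P_+,\qquad \dx K_2=K.
\]
The kernel of $K$ is odd, which is why $K_2$ exists. The kernel of $K_+$ is nonnegative.

For a smooth solution $u$, set
\[
p:=P_+u,\qquad V:=K_+u,\qquad F(t,x):=\int_0^tu_x(\tau,x)^2d\tau .
\]
Then $u=p+V_x$, and \eqref{eq} gives
\begin{equation}\label{wake}
p=P_+u_0+\kappa P_+F+\dx S_1,\qquad S_1:=\int_0^tP_+\big(\tfrac12(u^2)_x-\tfrac13u_{xx}\big)d\tau .
\end{equation}
Hence, if $\|u\|_{L^2}\le R$ on $[0,t]$, then for $y\le x$
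\begin{equation}\label{prim}
\int_y^xu(t)=\int_y^xu_0+\kappa\int_y^xP_+F(t)+O\big((1+t)(R+R^2)\big).
\end{equation}

Throughout Sections 2 and 3, $u$ is a smooth solution on $[0,T]$ with $\mf(u_0)\le M$ and $T\le\eps$, and one of the following holds:
\begin{itemize}
\item[(H1)] $\kappa>0$ and $\|u\|_{L^\infty_TL^2}\le\eps$;
\item[(H2)] $\|u\|_{L^\infty_TL^2}+\|u_x\|_{L^2_TL^2}\le\eps$.
\end{itemize}
Implicit constants depend on $\kappa$ and $M$ but not on $\eps$, which is small in terms of them. The function $w\in\bigcap_kC([0,T];H^k)$ solves \eqref{lin}.

Let $U_0$ be a primitive of $u_0$ and $U^*(x):=\sup_{y\le x}U_0(y)$. Then $m_0:=\dx U^*$ satisfies $0\le m_0\le|u_0|$, and $|U_0-U^*|\le M$. With $S:=P_+(U_0-U^*)+S_1$, \eqref{wake} becomes
\begin{equation}\label{split}
p=P_+(m_0+\kappa F)+S_x,\qquad |S|+|S_t|\lesssim1 .
\end{equation}

\subsection{Local norms}
Let $I_x:=[x-10,x+10]$, and define functions of $(t,x)$ by
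\begin{gather*}
a_0:=\|u\|_{L^2(I_x)},\qquad a_1:=\|u\|_{H^1(I_x)},\qquad a_\infty:=\|u\|_{L^\infty(I_x)},\\
a_-:=\sup_{x-9\le y\le y'\le x+9}\Big|\int_y^{y'}u\Big| .
\end{gather*}
Define $b_0,b_1,b_\infty,b_-$ in the same way from $w$. Then
\[
a_-\lesssim a_0\lesssim a_\infty\lesssim(a_0a_1)^{1/2}\le a_1,\qquad a_0\le\eps,
\]
and the first chain also holds for the $b$'s.

In local estimates, $\|\cdot\|_q$ is the $L^q$ norm on an interval centered at $x$, and $\|f\|_-$ is the supremum of $|\int_{I'}f|$ over its subintervals $I'$. Each convolution enlarges the radius of the interval by at most $2$, and we never leave $[x-9,x+9]$. Integration by parts shows
\begin{equation}\label{BV}
\|Lf\|_\infty\lesssim\|f\|_-,\qquad \|f_1f_2\|_-\lesssim\|f_1\|_-\big(\|f_2\|_\infty+\|\dx f_2\|_1\big),
\end{equation}
where $L$ is any of the six convolution operators above.

Let $\omega:=\frac1\pi\operatorname{sech}x$ and $f_0:=u_0^2+\int_0^Tu^2dt$. Fix $x_0\in\R$, on which no constant will depend, and write $\omega_0:=\omega(\cdot-x_0)$. Set
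\[
A^2:=\omega*(f_0+F),\qquad
\mu(x):=\eps\omega_0+\begin{cases}(\omega*f_0)^{1/2}+\omega*F(T)&\text{under (H1)},\\ A(T)&\text{under (H2)}.\end{cases}
\]
Both $A^2$ and $\mu$ change at most by a factor $e^{|x-y|}$ between $x$ and $y$, and $A$ is nondecreasing in $t$. Moreover,
\begin{equation}\label{mu}
\|\mu\|_{L^2\cap L^\infty}\lesssim\eps,\qquad \int_0^ta_1^2\,d\tau\lesssim A^2\lesssim\mu,\qquad |\dx^iS|\lesssim\mu\quad(1\le i\le3).
\end{equation}
Under (H1), the first bound holds because $\|P_+F(T)\|_{L^2}\lesssim\eps$ by \eqref{wake}, and $\omega*F\lesssim\omega*P_+F$. The rest follows from the definitions.

Since $\Lc V=(1-P_+)(uu_x)+\kappa K_+u_x^2$, we have for fixed $\lambda\in\R$
\begin{equation}\label{exp}
\begin{gathered}
\Lc e^{\lambda V}=e^{\lambda V}(\lambda\kappa K_+u_x^2+r_\lambda),\\
r_\lambda:=\lambda(1-P_+)(uu_x)+\lambda^2V_xV_{xx}+\tfrac13\lambda^3V_x^3,
\end{gathered}
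\end{equation}
with $\|r_\lambda\|_1\lesssim a_0a_1$ and $\|r_\lambda\|_2\lesssim a_\infty a_1$. Put $h:=e^{\beta V}$ and $\sigma:=hu^2$. From $\Lc(u^2)=(u_x^2+2u^2u_x)_x+\beta uu_x^2$ and \eqref{prod},
\begin{equation}\label{sigma}
\begin{gathered}
\Lc\sigma=\dx(hu_x^2+J_0)+E_0,\qquad J_0:=2h(u+\beta V_x)uu_x,\\
E_0:=h\big(\beta pu_x^2-2\beta V_xu^2u_x+\beta\kappa u^2K_+u_x^2+u^2r_\beta\big).
\end{gathered}
\end{equation}
Here $\|J_0\|_1\lesssim a_\infty a_0a_1$ and $\|E_0\|_1\lesssim(a_-+a_0^2)a_1^2$.

\begin{lem}\label{loc}
For $\zeta\in C_c^\infty(\R)$, $|\frac d{dt}\int\zeta\sigma|$ is bounded by $C_\zeta\|u\|_{H^1(I)}^2$, where $I$ is a fixed bounded interval depending on $\zeta$. Moreover, $a_0\lesssim A$, and
\begin{gather*}
a_-\lesssim\mu+t^{1/6}A,\qquad b_-\lesssim b_0(0)+\int_0^ta_1b_1\,d\tau+t^{1/6}\hat b,\\
\text{where}\quad\hat b:=b_0+\frac1t\int_0^tb_0\,d\tau .
\end{gather*}
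\end{lem}

\begin{proof}
The first claim follows from \eqref{sigma}. Since $h\sim1$, integrating it in time gives $a_0\lesssim A$.

Let $\psi$ be the indicator function of $I'\subset[x-9,x+9]$, mollified at scale $\ell=t^{1/3}$. Then $|\int(\psi-1_{I'})w(t)|\lesssim\ell^{1/2}b_0$. By \eqref{lin},
\[
\Big|\frac d{d\tau}\int\psi w\Big|=\Big|\int\tfrac13\psi'''w+\psi''uw+2\kappa\psi j\Big|\lesssim\ell^{-5/2}b_0+a_1b_1 .
\]
This proves the bound for $b_-$. The same computation for \eqref{eq}, together with \eqref{mu} and $a_0\lesssim A$, bounds $a_-$.
\end{proof}

\subsection{Smoothing estimates}
The next lemma expresses the damping. Its bound does not involve any derivative of $u_0$.

\begin{lem}\label{smooth}
Under {\rm(H1)}, $a_1(t,x)^2\lesssim1/t$.
\end{lem}

\begin{proof}
By translation, it suffices to bound $\int_1^2v^2$, where $v:=u_x$. Take $\zeta\in C_c^\infty((0,1))$ with $\int\zeta^2=1$, and a smooth probability density $\chi$ supported in $[-2,-1]$. Set $\varphi:=\int_{-\infty}^x\zeta^2$ and
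\[
U:=\int\chi(y)\Big(\int_y^xu\Big)dy,\quad H:=\int\chi(y)\Big(\int_y^xv^2\Big)dy,\quad \gamma:=e^{-2U},\quad\Gamma:=\varphi\gamma .
\]
We have $\gamma\sim1$ on $[0,2]$. For $x\ge0$ we have $\gamma\lesssim1$ by \eqref{prim}, and $H\ge\int_{-1}^xv^2$. Hence the Gagliardo--Nirenberg inequality on $[x-1,x]$ gives
\begin{equation}\label{uH}
u^2\lesssim1+H^{1/2}\qquad(x\ge0).
\end{equation}

Since $\Lc U=uv+\kappa H+O(1)$, we compute
\begin{gather*}
\Gamma_x=-2u\Gamma+\zeta^2\gamma,\qquad \Lc\gamma=\gamma\big(2uv-2\kappa H-\tfrac83u^3+O(1)\big),\\
\Lc(u^4)=(6u^2v^2+4u^4v)_x-4uv^3+(4\kappa-12)u^3v^2 .
\end{gather*}
Let $e:=v^2+\frac{1+4\kappa}6u^4$. Using \eqref{basic} with $w=v$, and integrating $\Gamma v^2v_x$ and $\Gamma u^2vv_x$ by parts, we get
\begin{align*}
\frac d{dt}\int\Gamma v^2&=-\int\zeta^2\gamma v_x^2+\int\Gamma\Big(\tfrac{2+8\kappa}3uv^3-2\kappa Hv^2+O\big((1+|u|^3)e\big)\Big)+\mathcal C_1,\\
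\frac d{dt}\int\Gamma u^4&=\int\Gamma\Big(-4uv^3-2\kappa Hu^4+O\big((1+|u|^3)e\big)\Big)+\mathcal C_2 .
\end{align*}
The cutoff terms $\mathcal C_i$ are linear combinations of integrals of $\gamma$ times
\[
\varphi'''v^2,\quad\varphi'''u^4,\quad\zeta^2u^4v,\quad\zeta^2u^2v^2,\quad\zeta^2uvv_x,\quad\zeta^2v^3 .
\]
Write $a_1=a_1(t,0)$. We have $\int\zeta^2\gamma v^3=-\int u(\zeta^2\gamma v^2)_x$ and $\int_0^1(u^4+u^6)\lesssim a_1^2$. Also,
\[
\int\zeta^2u^2v^2\le\|\zeta v\|_{L^\infty}^2\lesssim a_1(a_1+\|\zeta v_x\|_{L^2}).
\]
Thus $|\mathcal C_i|\le\nu\int\zeta^2\gamma v_x^2+C_\nu a_1^2$ for every $\nu>0$.

Put $E:=\int\Gamma e$ and $D:=\int\Gamma He$. The terms $uv^3$ cancel in $E'$, and $|u|^3\lesssim1+H^{3/4}$ by \eqref{uH}. Therefore $E'+\kappa D\le C(E+a_1^2)$. On the other hand,
\begin{gather*}
\Big(\int\Gamma v^2\Big)^2=2\int\Gamma v^2\Big(\int_0^x\Gamma v^2\Big)\lesssim D,\\
\int\Gamma u^4\le\Big(\int\Gamma u^2\Big)^{2/3}\Big(\int\Gamma u^8\Big)^{1/3}\lesssim(E+D)^{1/3},
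\end{gather*}
where the last step uses \eqref{uH}. Hence $E^2\lesssim1+D$, and so $E'+cE^2\le C(1+a_1^2)$. The function $\tilde E:=E-C\int_0^t(1+a_1^2)$ is nonincreasing and satisfies $\tilde E'\le-c\tilde E^2$ while it is positive. Thus $\tilde E\le1/(ct)$, and \eqref{mu} completes the proof.
\end{proof}

The Gagliardo--Nirenberg inequality gives $\int_0^ta_\infty^4\lesssim A^4$. Dispersion improves this by a power of $t$.

\begin{lem}\label{Str}
Under {\rm(H1)}, $\int_0^ta_\infty^4\,d\tau\lesssim t^{1/11}A(t)^4$.
\end{lem}

\begin{proof}
Fix $(t,x)$ and write $A=A(t,x)$. Let $\zeta$ be a cutoff equal to $1$ on $I_x$, let $f:=\zeta u$, and let $d(\tau)$ be the $H^1$ norm of $u(\tau)$ on the support of $\zeta$. The previous lemmas give
\[
\|f\|_{L^\infty_tL^2}+\|d\|_{L^2(0,t)}\lesssim A,\qquad d\lesssim\tau^{-1/2}.
\]
Since
\[
\Lc f=\dx(\zeta uu_x+\zeta'u_x)+\kappa\zeta u_x^2-\zeta'uu_x+\tfrac13\zeta'''u,
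\]
Bernstein's inequality yields $\|\Delta_N\Lc f\|_{L^2}\lesssim N^{3/2}d+N^{1/2}d^2$. This is $O(N^{8/5}d)$ for $\tau\ge\tau_N:=N^{-11/5}$.

If $t>2\tau_N$, divide $[\tau_N,t]$ into intervals $I$ of length $\sim N^{-14/5}$. On each of them,
\[
\|\Delta_N\Lc f\|_{L^1_IL^2}\lesssim N^{1/5}\|d\|_{L^2(I)},\qquad
\inf_I\|\Delta_Nf\|_{L^2}\lesssim\min\big(A,N^{2/5}\|d\|_{L^2(I)}\big).
\]
The Strichartz estimate $\||\dx|^{1/4}\lp(t)\phi\|_{L^4_tL^\infty_x}\lesssim\|\phi\|_{L^2}$ of \cite{KPV91} and Duhamel's formula give, for $N>1$,
\[
\|\Delta_Nf\|_{L^4_IL^\infty}^4\lesssim N^{-1/5}A^2\|d\|_{L^2(I)}^2.
\]
We sum over $I$ and use $\|\Delta_Nf\|_{L^\infty}\lesssim N^{1/2}A$ on $[0,2\tau_N]$. This gives
\[
\|\Delta_Nf\|_{L^4(0,t;L^\infty)}\lesssim A\min\big(N^{-1/20},\,t^{1/4}N^{1/2}\big).
\]
The sum over $N$ is $O(t^{1/44}A)$.
\end{proof}

\section{Energy estimates}

\subsection{The linearized equation}
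We use the following quantities, of which $\rho$ is half the derivative of $\sigma$ in the direction $w$:
\begin{gather*}
g:=e^{-2V},\qquad W:=K_+w,\qquad z:=e^{-2\kappa V}w,\qquad \eta:=Wz,\\
\rho:=h\big(uw+\tfrac\beta2Wu^2\big),\qquad J:=h\big(j+\tfrac\beta2Wu_x^2\big).
\end{gather*}
Note that $hz=gw$. To measure errors, set
\begin{gather*}
X:=a_1b_0+a_0b_1,\qquad Z:=a_1b_-+(a_-+\mu)b_1+a_0X,\\
\Dc:=Z^2+(a_\infty+\mu)b_\infty X+b_0X+b_0^2 .
\end{gather*}
We write $\equiv$ for equality up to $O(\int\Dc\,dx)$.

\begin{lem}\label{ident}
Suppose $G\sim1$, $|G_x|\lesssim\mu$, and $|G_{xxx}|\lesssim1$. Then
\begin{align}
\int G\dt(gw^2)&\equiv-\int g(G_x+2pG)w_x^2-2\kappa\int Gg(K_+u_x^2)w^2\label{i1}\\
&\qquad+2(2\kappa-1)\int Ggwj,\notag\\
\int G\dt(2\rho Kz-\beta\sigma K\eta)&\equiv-2\int Ggwj+2\int GjPz+4\kappa\int G\rho Kj,\label{i2}\\
\int G\dt(Qz)^2&\equiv4\kappa\int GjPz,\label{i3}\\
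\int G\dt(\rho K_2\rho)&\equiv2\int G\rho Kj.\label{i4}
\end{align}
\end{lem}

\begin{proof}
We bound each error in $L^1(x-1,x+1)$ and then integrate in $x$. H\"older's inequality and \eqref{BV} give
\begin{gather*}
\|W\|_\infty+\|z\|_-\lesssim b_-,\qquad a_0\|z_x\|_2\lesssim X,\qquad \|\sigma_x\|_1\lesssim a_0a_1,\\
\|\rho\|_1\lesssim a_0b_0,\qquad\|\rho_x\|_1\lesssim X,\qquad\|\rho\|_\infty\lesssim a_\infty b_\infty+a_0a_1b_-,\qquad\|\eta\|_-\lesssim b_-^2 .
\end{gather*}
For the last bound we used $Ww=\frac12(W^2)_x+WP_+w$.

\emph{Equations for $\rho$, $z$, and $\eta$.}
The function $u+\tau w$ solves \eqref{eq} up to $O(\tau^2)$, so we may differentiate \eqref{sigma} in the direction $w$. With $J_1$ and $E_1$ equal to half the derivatives of $J_0$ and $E_0$, we obtain
\begin{equation}\label{rho}
\Lc\rho=\dx(J+J_1)+E_1,\qquad\|J_1\|_1\lesssim a_\infty X,\qquad\|E_1\|_1+\|J-j\|_1\lesssim a_1Z .
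\end{equation}
Indeed, differentiating $h$ or $pu_x^2$ in $E_0$ contributes $O(a_1^2b_-+a_-a_1b_1)$, and all other terms of $E_1$ are $O((a_\infty^2+a_0a_1)X)=O(a_0a_1X)$.

Let $h_1:=e^{-2\kappa V}$. By \eqref{prod} and \eqref{exp}, $\Lc z=2\kappa j+\dx J_2+E_2$, where
\begin{align*}
J_2&:=h_1(uw)_x+(\dx h_1)w_x,\\
E_2&:=2\kappa(h_1-1)j-(\dx h_1)(uw)_x+z\big(r_{-2\kappa}-2\kappa^2K_+u_x^2\big).
\end{align*}
By \eqref{BV}, $\|zK_+u_x^2\|_-\lesssim b_-a_1^2$. Therefore
\begin{equation}\label{z}
\|J_2\|_1\lesssim X,\qquad\|E_2\|_-\lesssim a_1Z+a_\infty X,\qquad\|E_2\|_1\lesssim a_1X .
\end{equation}
Finally, $\Lc W=(1-P_+)(uw)_x+2\kappa K_+j$. Hence $\Lc\eta=\dx J_3+E_3$, where
\[
J_3:=W_xz_x+WJ_2,\qquad E_3:=W(2\kappa j+E_2)-W_xJ_2+z\Lc W .
\]
Applying \eqref{BV} to $zK_+j$, we find $\|E_3\|_-\lesssim a_1b_-(b_1+X)+b_\infty X$. Since $\|\sigma\|_1\lesssim a_0^2$, $\|\sigma\|_2\lesssim a_0a_\infty$, and $\|\sigma\|_\infty\lesssim a_0a_1$, it follows that
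\begin{equation}\label{eta}
\|\sigma K\Lc\eta\|_1\le\|\sigma(1-P)J_3\|_1+\|\sigma KE_3\|_1\lesssim a_\infty b_\infty X+Z^2 .
\end{equation}

\emph{Proof of \eqref{i1}.}
Use \eqref{basic} with $\Gamma=Gg$, treating $G$ as independent of $t$. We have $\Gamma_x+2u\Gamma=g(G_x+2pG)$ and $\Lc\Gamma=G\Lc g+\frac13G_{xxx}g+(G_xg_x)_x$. The errors are
\[
Ggr_{-2}w^2,\qquad G_{xxx}gw^2,\qquad G_xg_xww_x,\qquad \Gamma_xw(uw)_x .
\]
They are $O((a_\infty+\mu)b_\infty X+b_0^2)$.

For the other identities we use
\[
\int G\dt(f_1f_2)=\int G(f_1\Lc f_2+f_2\Lc f_1)-\int G_x\dx f_1\dx f_2+\tfrac13\int G_{xxx}f_1f_2 .
\]
In each case the last two integrands are $O(\mu b_\infty X+b_0^2)$.

\emph{Proof of \eqref{i2}.}
By \eqref{rho},
\[
\int G\,Kz\,\Lc\rho=-\int\big(Gz-GPz+G_xKz\big)(J+J_1)+\int G\,Kz\,E_1 .
\]
The terms containing $J_1$ are $O(a_\infty b_\infty X)$. The terms $Pz\,(J-j)$, $G_xKz\,J$, and $Kz\,E_1$ are $O(a_1b_-(Z+\mu b_1))=O(Z^2)$. Next, by \eqref{z},
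\[
\|\rho(1-P)J_2\|_1+\|\rho KE_2\|_1\lesssim(a_\infty b_\infty+a_0a_1b_-)X+a_0b_0(a_1Z+a_\infty X)\lesssim\Dc .
\]
Therefore
\[
\int G\dt(\rho Kz)\equiv-\int GzJ+\int GjPz+2\kappa\int G\rho Kj .
\]
In the same way, \eqref{sigma} and \eqref{eta} give
\[
\int G\dt(\sigma K\eta)\equiv-\int Ghu_x^2\eta .
\]
Here the errors containing $J_0$ are $O(a_\infty b_\infty X)$. The other errors from $\Lc\sigma$ contain $P\eta$ or $K\eta$, and are $O(a_1^2b_-^2)$. Since $2zJ=2gwj+\beta hu_x^2\eta$, we obtain \eqref{i2}.

\emph{Proof of \eqref{i3} and \eqref{i4}.}
By \eqref{z}, the left side of \eqref{i3} equals $4\kappa\int jQ(GQz)$ up to errors of size $b_0X+b_-(a_1Z+a_\infty X)$. Commuting $Q$ with $G$ costs $\mu b_-a_1b_1\le Z^2$.

By \eqref{rho}, the left side of \eqref{i4} equals $\int G\rho Kj-\int GjK\rho$ up to errors of size $a_0b_0(a_1Z+a_\infty X+\mu a_1b_1)\lesssim\Dc$. The operator $K$ is antisymmetric, and commuting it with $G$ costs $\mu a_0b_0a_1b_1\le Z^2$.
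\end{proof}

Set $Y:=\|w\|_{L^\infty_TL^2}$ and $\Lambda^2:=\sup_x\int_0^Tb_1^2\,dt$.

\begin{prop}\label{key}
Under {\rm(H1)} or {\rm(H2)}, $Y^2+\eps\Lambda^2\lesssim\|w(0)\|_{L^2}^2$.
\end{prop}

\begin{proof}[Proof under {\rm(H1)}]
If $u=0$, then (H2) holds, so we may assume $A>0$. Define the energy density
\[
\ef:=gw^2+(2\kappa-1)\Big(2\rho Kz-\beta\sigma K\eta-\frac1{2\kappa}(Qz)^2-2\kappa\rho K_2\rho\Big).
\]
When we add the identities of Lemma \ref{ident}, all terms containing $j$ cancel. Since $\kappa K_+u_x^2\ge0$,
\begin{equation}\label{en}
\frac d{dt}\int G\ef\le\int G_t\ef-\int g(G_x+2pG)w_x^2+C\int\Dc .
\end{equation}
If $\Theta>0$ and $|\Theta_x|\le3\Theta$, then $\int\Theta(Qw)^2\le e^{3\delta}\int\Theta w^2$. By the choice of $\delta$,
\begin{equation}\label{coer}
\int\Theta\ef=\int\Theta\Big(w^2-\Big(1-\frac1{2\kappa}\Big)(Qw)^2\Big)+O(\eps)\int\Theta w^2\sim\int\Theta w^2 .
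\end{equation}

\emph{The weight.}
Let $\theta:=\frac1{200}$ and $\Omega:=t^{-7\theta}\,(\omega^2)*(a_\infty^4/A^2)$. Put $q(t):=\int_0^ta_\infty^4\,d\tau$. Lemma \ref{Str} gives $A^{-2}\lesssim t^{1/22}q^{-1/2}$, and so
\[
\int_0^t\tau^{-7\theta}A^{-2}\,dq\lesssim t^{\frac1{22}-7\theta}q(t)^{1/2}\lesssim t^{2\theta}A(t)^2 .
\]
Since $(\omega^2)*A^2\lesssim A^2$, we obtain
\[
\int_0^t|\dx^i\Omega|\,d\tau\lesssim t^{2\theta}A^2\quad(0\le i\le3),\qquad|\Omega_x|\le2\Omega .
\]
Let $\varpi$ be the decaying kernel with $\dx(\varpi*f)=\omega*f-P_+f$. It satisfies $|\dx^i\varpi|\lesssim\omega$ for $i\le3$. Define $G$ by
\[
\log G:=-2S+\kappa t^\theta\varpi*F+\int_{-\infty}^x(\kappa\,\omega*f_0+\eps\omega_0)-\int_0^t\Omega\,d\tau .
\]
By \eqref{mu}, $G$ satisfies the assumptions of Lemma \ref{ident}, and $|G_x|\le G$. By \eqref{split} and Lemma \ref{smooth},
\[
G_x+2pG\gtrsim t^\theta A^2+\eps\omega_0,\qquad G_t=-\Omega G+O(t^{\theta-1}).
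\]
Integrate \eqref{en} in time, use \eqref{coer} with $\Theta=G$ and $\Theta=\Omega G$, and take suprema over the final time and $x_0$. With $D:=\int_0^T\!\int(t^\theta A^2w_x^2+\Omega w^2)$, we get
\begin{equation}\label{close}
Y^2+\eps\Lambda^2+D\lesssim\|w(0)\|_{L^2}^2+T^\theta Y^2+\sup_{x_0}\int_0^T\!\!\int\Dc .
\end{equation}

\emph{The errors.}
By \eqref{mu}, $\int_0^Ta_1b_1\lesssim\mu^{1/2}\Lambda$. Lemmas \ref{loc} and \ref{smooth} give
\begin{gather*}
X^2\lesssim t^{-1}b_0^2+A^2b_1^2,\\
Z^2\lesssim a_1^2\big(b_0(0)^2+\mu\Lambda^2+\mu b_0^2\big)+t^{-2/3}\hat b^2+(\mu^2+t^{1/3}A^2)b_1^2 .
\end{gather*}
Since $b_\infty^2\lesssim b_0b_1$, Young's inequality gives
\begin{align*}
a_\infty b_\infty X&\lesssim t^{-6\theta}a_\infty^4A^{-2}b_0^2+t^{2\theta}(A^2b_1^2+X^2),\\
\mu b_\infty X&\lesssim\mu a_1^2b_0^2+\mu^2b_1^2+b_0^2,\\
b_0X&\le t^{-2\theta}b_0^2+t^{2\theta}X^2 .
\end{align*}
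Altogether, since $b_0\le Y$,
\[
\Dc\lesssim a_1^2\big(b_0(0)^2+\mu\Lambda^2+\mu Y^2\big)+\mu^2b_1^2+t^{2\theta-1}\hat b^2+t^{2\theta}A^2b_1^2+t^{-6\theta}a_\infty^4A^{-2}b_0^2 .
\]
Now use $\int_0^Ta_1^2\lesssim\mu$, $\|\mu\|_{L^2\cap L^\infty}\lesssim\eps$, and $\|\hat b(t)\|_{L^2}\lesssim Y$. We obtain
\[
\int_0^T\!\!\int\Dc\lesssim(\eps+T^{2\theta})Y^2+\eps^2\Lambda^2+T^\theta D .
\]
As $T\le\eps$, these terms are absorbed in \eqref{close} when $\eps$ is small.
\end{proof}

\begin{proof}[Proof under {\rm(H2)}]
Now $a_0\lesssim A\le\mu$. We use the weight
\begin{equation}\label{G2}
\log G:=-2S+\int_{-\infty}^x(\eps\omega_0-2\kappa P_+F).
\end{equation}
It satisfies $G\sim1$, $|\dx^iG|\lesssim\mu$ for $1\le i\le3$, and
\[
G_x+2pG\gtrsim\eps\omega_0,\qquad|G_t|\lesssim1+\|u_x\|_{L^2}^2 .
\]
Take $\ef:=gw^2+(2\kappa-1)(2\rho Kz-\beta\sigma K\eta)$, so that $\int G\ef\sim\|w\|_{L^2}^2$.

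We have $a_\infty b_\infty\lesssim X$ and $X+Z\lesssim a_1b_0+\mu b_1$. Also $|Pz|\lesssim|Pw|+a_0b_0$, and by \eqref{lin}
\[
\|Pw\|_\infty\lesssim n:=b_0(0)+\int_0^T(b_0+a_1b_1)\,dt,\qquad\|n\|_{L^2}\lesssim Y+\eps\Lambda .
\]
Thus $\Dc$, together with the terms $(K_+u_x^2)w^2$, $jPz$, and $\rho Kj$ of \eqref{i1}--\eqref{i2}, is locally bounded by
\[
a_1^2b_0^2+\mu^2b_1^2+b_0^2+a_1b_1n .
\]
Since $\int_0^Ta_1^2\lesssim\mu^2$, the space-time integral of this is $O(\eps Y^2+\eps^2\Lambda^2+\eps\Lambda Y)$. Hence
\[
Y^2+\eps\Lambda^2\lesssim\|w(0)\|_{L^2}^2+\eps^{1/2}(Y^2+\eps\Lambda^2),
\]
and the claim follows.
\end{proof}

\subsection{Higher derivatives}

\begin{lem}\label{high}
Let $k\ge2$ be an integer, and assume {\rm(H2)} with $\eps$ small also in terms of $k$. Then $\|u\|_{L^\infty_TH^k}\lesssim_k1+\|u_0\|_{H^k}$.
\end{lem}

\begin{proof}
Let $v_i:=\dx^iu$ and $\Gamma:=Gg$, with $G$ as in \eqref{G2}. Then $\Gamma_x+2u\Gamma\gtrsim\eps\omega_0$, and
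\[
|\Gamma_x|\lesssim|u|+\mu,\qquad|\Lc\Gamma|\lesssim1+\|u_x\|_{L^2}^2+(|u|+\mu)|u_x|+|u|^3 .
\]
Call a monomial $\mu^\nu v_{i_1}\cdots v_{i_n}$ \emph{harmless} if
\[
n\ge2,\qquad n+\nu\ge4,\qquad \max_li_l\le k+1,\qquad \sum_li_l+\frac n2\le2k+3 .
\]
Put its two highest derivatives in $L^2$ and the others in $L^\infty$. The Gagliardo--Nirenberg inequality bounds its local $L^1$ norm by
\[
C\mu^\nu a_0^{n-2}\|u\|_{H^{k+1}(I_x)}^2\lesssim\mu^2\|u\|_{H^{k+1}(I_x)}^2 .
\]

In what follows, we ignore terms bounded by harmless monomials or by $(1+\|u_x\|_{L^2}^2)\|u\|_{H^k}^2$. After one integration by parts, $\frac d{dt}\int\Gamma v_k^2$ equals $-\int(\Gamma_x+2u\Gamma)v_{k+1}^2$ plus a linear combination of the integrals
\[
\int\Gamma v_iv_lv_m,\qquad1\le i,l,m\le k+1,\quad i+l+m=2k+2 .
\]
For $(f_1,f_2,f_3)=(v_{i-1},v_{l-1},v_{m-1})$, we have
\begin{align*}
\Lc(f_1f_2f_3)&=-v_iv_lv_m+\dx(v_iv_lf_3+v_if_2v_m+f_1v_lv_m)\\
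&\quad+f_2f_3\Lc f_1+f_1f_3\Lc f_2+f_1f_2\Lc f_3 .
\end{align*}
The last three terms are quartic with $2k+1$ derivatives. If $v_{k+2}$ occurs in them, we integrate by parts once. Therefore $\frac d{dt}\int\Gamma f_1f_2f_3=-\int\Gamma v_iv_lv_m$ up to ignored terms. Also $\int|f_1f_2f_3|\lesssim\eps\|u\|_{H^k}^2$.

Adding these corrections to $\int\Gamma v_k^2$ removes the cubic terms. Hence
\[
N_k:=\|u\|_{L^\infty_TH^k}^2+\eps\sup_x\|u\|_{L^2_TH^{k+1}(I_x)}^2
\]
satisfies $N_k\lesssim1+\|u_0\|_{H^k}^2+\eps N_k$.
\end{proof}

\section{Well-posedness}

\subsection{Proof of Theorem \ref{WP}}
Fix $\eps$ as in Proposition \ref{key} for the constant $M+1$, and let $T=\eps$. By scaling, we may assume that $R$ is as small as we like. Write $B:=B(R,M+1)$. This set is convex.

\emph{Smooth data.}
Call $u_0\in B\cap\Xc^\infty$ \emph{good} if its solution exists on $[0,T]$ and $\|u\|_{L^\infty_TH^{s_*}}\le\eps/2$. Then (H1) or (H2) holds. Proposition \ref{key} with $w=u_x$ gives
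\begin{equation}\label{H1bd}
\|u_x\|_{L^\infty_TL^2}\lesssim\|\dx u_0\|_{L^2}.
\end{equation}

Suppose that a segment $u_0^\tau$, $0\le\tau\le1$, consists of good data. By Theorem A, $\tau\mapsto u^\tau$ is Lipschitz with values in each Hilbert space $H^k((0,T)\times\R)$. It is therefore differentiable almost everywhere, and $w=\partial_\tau u^\tau$ solves \eqref{lin}. Applying Proposition \ref{key} and integrating in $\tau$, we obtain \eqref{Lip} for the endpoints of the segment.

Now fix $u_0\in B\cap\Xc^\infty$, and suppose that $\tau u_0$ is good for all $\tau<\tau_1$. By \eqref{Lip} and \eqref{H1bd}, the corresponding solutions are bounded by $CR\le\eps/4$ in $H^{s_*}$. By \eqref{H1bd} and \eqref{prim}, they are uniformly bounded in $\Xc^1$. Theorem A then shows that $\tau u_0$ is good for all $\tau\le1$ near $\tau_1$. Since $0$ is good, so is $u_0$.

Thus \eqref{Lip} holds on $B\cap\Xc^\infty$. Moreover $\mf(u(t))\lesssim1$ by \eqref{prim}: if $\kappa>0$ the term with $F$ is nonnegative, and otherwise it is bounded by (H2).

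\emph{Rough data.}
The quantity $\mf$ does not increase under convolution with a probability density. Nor does it increase under multiplication by an even cutoff $0\le\zeta\le1$ that is nonincreasing on $[0,\infty)$, since such a cutoff is an average of indicator functions of intervals. Hence $C_c^\infty\cap B(R,M')$ is $H^s$-dense in $B(R,M')\cap H^s$, for all $M'$ and $s\ge s_*$.

So \eqref{Lip} defines $\Phi$ on $B$. The convergence in $L^2_TH^1_{\rm loc}$ lets us pass to the limit in \eqref{eq}. This proves (i), and (iii) follows from Lemma \ref{smooth}.

\emph{Continuity in $H^s$.}
The case $s=0$ is contained in (i), so let $s>0$. Take $k=1$ if $s<1$, and an integer $k>s$ otherwise. For $f\in B\cap H^k$ in a bounded subset of $H^s$, we claim that
\begin{equation}\label{tame}
\|\Phi(f)\|_{L^\infty_TH^k}\lesssim1+\|f\|_{H^k}.
\end{equation}
By density we may take $f$ smooth. For $k=1$ the claim follows from \eqref{H1bd}. Otherwise $\|u(t)\|_{H^1}$ and $\mf(u(t))$ are bounded on $[0,T]$. We then rescale and apply Lemma \ref{high} on a bounded number of time intervals.

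Let $f\in B(R,M)\cap H^s$ and $f_N:=\Delta_{\le N}f$. The function $f-f_N$ has a primitive of size $O(R)$, so $f_N\in B$. The sequence
\[
c_N:=N^s\|f-f_N\|_{L^2}+N^{s-k}(1+\|f_N\|_{H^k})
\]
is in $\ell^2$, with tails that are uniformly small on compact subsets of $H^s$. By \eqref{Lip} and \eqref{tame}, $d_N:=\Phi(f_{2N})-\Phi(f_N)$ satisfies
\[
N^s\|d_N\|_{L^\infty_TL^2}+N^{s-k}\|d_N\|_{L^\infty_TH^k}\lesssim c_N+c_{2N}.
\]
Since $0<s<k$, Schur's test gives
\[
\|\Phi(f)-\Phi(f_{N_0})\|_{L^\infty_TH^s}^2\lesssim\sum_{N\ge N_0}c_N^2 .
\]
For fixed $N_0$, the map $f\mapsto\Phi(f_{N_0})$ is continuous into $C([0,T];H^s)$, by interpolation between \eqref{Lip} and \eqref{tame}. This proves (ii).

\emph{The case $c_2=2c_1$.}
Here $\kappa=1$ and $\beta=0$, so $\Lc(u^2)$ is an exact derivative and smooth solutions conserve the $L^2$ norm. For arbitrary $R$ and $M$, \eqref{prim} gives
\[
\mf(u(t))\le M+C(1+t)(R+R^2).
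\]
The local result can therefore be iterated with a uniform time step on any bounded interval. \qed

\subsection{Proof of Proposition \ref{equal}}
When $\kappa=0$, the Cole--Hopf substitution $\phi:=\exp(-\int_{-\infty}^xu)$ turns \eqref{eq} into
\[
\Lc\phi=\tfrac13\phi^{-2}\phi_x^3 .
\]
The $H^{1/4}$ theory of the modified KdV equation \cite{KPV93} provides, for $T\le1$, a Banach space $\mathcal Z_T\subset C([-T,T];H^{1/4})$ such that
\[
\|v\|_{\mathcal Z_T}\lesssim\|v(0)\|_{H^{1/4}}+\|\Lc v\|_{L^1_TH^{1/4}},\qquad
\|\dx(v_1v_2v_3)\|_{L^2_TH^{1/4}}\lesssim\prod_i\|v_i\|_{\mathcal Z_T}.
\]
By the Strichartz estimate, we may include the $L^6_TL^\infty$ norm in that of $\mathcal Z_T$. Then also $\|v_1v_2v_3v_4\|_{L^2_TH^{1/4}}\lesssim\prod_i\|v_i\|_{\mathcal Z_T}$.

Multiplication by $\psi$ is bounded on $L^2$ and $H^1$, hence on $H^{1/4}$, with norm $O(\|\psi\|_{L^\infty}+\|\psi'\|_{L^2})$. Consequently, $\phi\mapsto\phi^{-2}\phi_x^3$ is bounded and Lipschitz with values in $L^2_TH^{5/4}$ on the set
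\[
\big\{\phi:\ \|\phi-\phi_0\|_{L^\infty_{T,x}}\le\tfrac12\inf\phi_0,\ \ \|\phi_x\|_{\mathcal Z_T}\le C\|\phi_0'\|_{H^{1/4}}\big\},
\]
equipped with the metric given by these two norms. Moreover,
\[
\|(\lp(t)-1)\phi_0\|_{L^\infty}\lesssim|t|^{1/6}\|\phi_0'\|_{L^2}
\]
by the Cauchy--Schwarz inequality in frequency. The Duhamel term gains a factor $T^{1/2}$. Hence the Duhamel map is a contraction on this set for $T$ small in terms of $\|u_0\|_{\Xc^{1/4}}$. Its fixed point is Lipschitz in the data, and $\phi-\phi_0\in C([-T,T];H^1)$. Then $u=-\phi_x/\phi\in C([-T,T];\Xc^{1/4})$ is the required solution. \qed

\section{Ill-posedness}

We prove Proposition \ref{ill}. Fix a nonzero $\psi\in C_c^\infty(\R)$.

\subsection{Norm inflation below $H^1$}
Let $u_n(0):=n^{-2}(\log n)\,\dx(\psi\sin nx)$. These data tend to $0$ in $\Xc^s$ for all $s<1$, and $\|\dx u_n(0)\|_{L^2}\sim\log n$.

Suppose that one of the suprema in (i) is bounded along a subsequence, and let $I_n:=[0,\min(T,T_n))$. In either case, \eqref{prim} shows that
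\[
\int_{I_n}\|\dx u_n\|_{L^2}^2\,dt\lesssim1,\qquad\sup_{t\in I_n}\big(\mf(u_n(t))+\mf(-u_n(t))\big)\lesssim1 .
\]
For the second case, where $\kappa<0$, we use here that the term with $F$ in \eqref{prim} is nonpositive.

After a fixed rescaling, $I_n$ splits into a bounded number of intervals on which (H2) holds, both for $u_n$ and for its reflection $-u_n(-t,-x)$. Proposition \ref{key} with $w=\dx u_n$, applied in both time directions, gives
\[
\|\dx u_n(t)\|_{L^2}\sim\log n\qquad(t\in I_n).
\]
The upper bound and Theorem A imply $T_n>T$. The lower bound then gives $T(\log n)^2\lesssim1$, a contradiction.

\subsection{Discontinuity below $L^2$}
Let $\kappa>0$ and $u_n(0):=n^{-1}\dx(\psi\sin nx)$. These data are bounded in $\Xc^0$ and tend to $0$ in $\Xc^s$ for $s<0$. By the proof of Theorem \ref{WP}, after a fixed rescaling the solutions satisfy (H1) on a common interval. In particular, they are bounded in $L^2_TH^1_{\rm loc}$.

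Suppose that $u_n\to0$ in $C([0,T];H^s)$. By interpolation, $u_n\to0$ in $L^2_TL^2_{\rm loc}$. For $\zeta\in C_c^\infty(\R)$, \eqref{eq} then gives
\[
\kappa\int_0^T\!\!\int\zeta(\dx u_n)^2=\Big[\int\zeta u_n\Big]_0^T-\int_0^T\!\!\int\big(\tfrac13\zeta'''u_n+\tfrac12\zeta''u_n^2\big)\longrightarrow0 .
\]
Thus $u_n\to0$ in $L^2_TH^1_{\rm loc}$. Let $\sigma_n$ be the density \eqref{sigma} associated with $u_n$. For $\zeta\ge0$, Lemma \ref{loc} yields
\[
\int\zeta u_n(0)^2\lesssim\int\zeta\sigma_n(0)\le\frac1T\int_0^T\!\!\int\zeta\sigma_n+C\|u_n\|_{L^2_TH^1(I)}^2\longrightarrow0 .
\]
This is false when $\zeta=1$ on the support of the data. \qed

\end{document}
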